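\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\title{Sharp bounds in the Quantitative Fractional Helly theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Let $\cF$ be a family of $n$ convex sets in $\R^d$ in which an $\alpha$-fraction of the $(d+1)$-tuples intersect in volume at least $1$. Frankl, Jung, and Tomon (2024) proved that $\Omega_{d,\alpha}(n)$ members of $\cF$ intersect in volume at least $v(d)$, where $1/v(d)$ is a tower of height $O(d)$. We show that $\Omega_{d,\eps}(\alpha n)$ members intersect in volume at least $1-\eps$. Both the volume and the linear dependence on $\alpha$ are best possible. More generally, for $k$-tuples with any $k\geq d+1$, we obtain the fraction
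$$c_d\left(\alpha\exp(-C_d\,\eps^{-(d-1)/2})\right)^{1/(k-d)},$$
in which the exponents of $\alpha$ and $\eps$ are optimal.

The proof applies to the diameter and other measures of size as well. We also deduce a quantitative $(p,d+1)$-theorem with $O_{d,\eps}(p^{d(d+1)})$ piercing bodies of volume $1-\eps$.
\end{abstract}

\section{Introduction}

By \emph{Helly's theorem}, a finite family of convex sets in $\R^d$ has a common point as soon as each of its $(d+1)$-tuples has one. This paper is about the common generalization of two of its best known variants.

The first is the \emph{Fractional Helly theorem} of Katchalski and Liu \cite{KL}: if an $\alpha$-fraction of the $(d+1)$-tuples intersect, then some point lies in a $\beta$-fraction of the sets, where $\beta=\beta(d,\alpha)>0$. Kalai \cite{Kalai} showed that the best value is $\beta=1-(1-\alpha)^{1/(d+1)}$, which is of order $\alpha$ for fixed $d$. The second is the \emph{Quantitative Volume theorem} of B\'ar\'any, Katchalski, and Pach \cite{BKP}: if all $(2d)$-tuples intersect in volume at least $1$, then the whole family intersects in volume $\Omega_d(1)$. Here, the best possible volume is $d^{-\Theta(d)}$, see Nasz\'odi \cite{Nasz} and Brazitikos \cite{Braz}.

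A \emph{Quantitative Fractional Helly theorem} (QFH) assumes that an $\alpha$-fraction of the $k$-tuples intersect in volume at least $1$, and finds a $\beta$-fraction of the family intersecting in volume at least $v$. One would like $k$ to be small, and $v$ and $\beta$ to be large, and the known results trade these goals against each other. Rolnick and Sober\'on \cite{RS} achieve $v=1-\eps$, but their $k$ tends to infinity as $\eps\to 0$. Sarkar, Xue, and Sober\'on \cite{SXS} have $k=d(d+3)/2$ and $v=d^{-d}$. At the expense of the volume, $k$ was lowered to $3d+1$ by Jung and Nasz\'odi \cite{JN}, and to $3d$ by Jung \cite{Jung}. The strongest results we are aware of are due to Frankl, Jung, and Tomon \cite{FJT}. For $k=2d$, they obtain $v=d^{-O(d)}$ and $\beta=\Omega_d(\alpha)$. They also reach the smallest possible value $k=d+1$. In this case, however, $1/v$ is a tower of height $O(d)$, and $\beta$, which comes from hypergraph supersaturation, is a very high power of $\alpha$.

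Our main result shows that no trade-off is needed. Throughout the paper, $d\geq 2$, and families may have repeated members.

\begin{theorem}\label{thm:main}
For every $d$, there exist $c,C>0$ such that the following holds for all $n\geq k\geq d+1$, $\alpha\in(0,1]$, and $\eps\in(0,1)$. If in a family of $n$ convex sets in $\R^d$ at least $\alpha\binom nk$ of the $k$-tuples intersect in volume at least $1$, then at least $\beta n$ members intersect in volume at least $1-\eps$, where
$$\beta=c\left(\alpha\exp(-C\eps^{-(d-1)/2})\right)^{1/(k-d)}.$$
\end{theorem}

For $k=d+1$, this gives $\beta=\Omega_{d,\eps}(\alpha)$, the same order as in the Fractional Helly theorem itself. For $k=2d$, it gives $\beta=\Omega_{d,\eps}(\alpha^{1/d})$. The bound is sharp in the following sense. Let $\beta^*=\beta^*(d,k,\alpha,\eps)$ be the largest number that can replace $\beta$ in Theorem \ref{thm:main} for all $n$.

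\begin{theorem}\label{thm:upper}
For every $d$, there exists $c'>0$ such that for all $k\geq d+1$, $\alpha\in(0,1]$, and $\eps\in(0,1)$,
$$\beta^*\leq \alpha^{1/(k-d)}\qquad\text{and}\qquad \beta^*\leq 2\exp\left(-\frac{c'\eps^{-(d-1)/2}}{k-d}\right).$$
\end{theorem}

In particular, there is no QFH with $v=1$. The two theorems together give
$$1+\log\frac1{\beta^*}=\Theta_d\left(1+\frac{\log(1/\alpha)+\eps^{-(d-1)/2}}{k-d}\right)$$
in the whole range of $k$, $\alpha$, and $\eps$. We do not determine the best dependence of the constants on $d$.

\subsection{A polynomial quantitative \texorpdfstring{$(p,q)$}{(p,q)}-theorem}

The $(p,q)$-theorem of Alon and Kleitman \cite{AK} says that for $p\geq q\geq d+1$, a finite family of convex sets in which some $q$ out of any $p$ members intersect can be pierced by a bounded number of points. For $q=d+1$, their bound is roughly $p^{d(d+1)}$. In quantitative versions, the points are replaced by bodies of large volume. Such a theorem is proved in \cite{RS} with volume $1-\eps$ and $q$ large in terms of $d$ and $\eps$, in \cite{JN} with $q=3d+1$, and in \cite{FJT} with $q=d+1$ and a tower-type volume. For $q=3d+1$, Dillon \cite{Dillon} reduced the number of bodies to $p^{3d^3+O(d^2)}$. We get the optimal volume for every $q$, with a number of bodies that matches the exponent of Alon and Kleitman when $q=d+1$.

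\begin{theorem}\label{thm:pq}
Let $p\geq q\geq d+1$ and $\eps\in(0,1)$. Let $\cF$ be a finite family of convex sets of volume at least $1$ in $\R^d$, in which some $q$ out of any $p$ members intersect in volume at least $1$. Then there are $O_{d,\eps}\big(p^{(d+1)(q-1)/(q-d)}\big)$ convex bodies of volume at least $1-\eps$ such that each member of $\cF$ contains one of them.
\end{theorem}

\subsection{Diameter and other measures of size}

Volume plays no special role in our arguments. Fix any collection $\cS$ of nonempty compact convex sets in $\R^d$, which we call \emph{shapes}. A family or tuple of convex sets is \emph{$t$-large} if its intersection contains a translate of $tS$ for some $S\in\cS$, and it is \emph{large} if it is $1$-large. We state the general form of Theorem \ref{thm:main} for random sets, so that it covers colorful and weighted families too.

\begin{theorem}\label{thm:general}
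For every $d$, there exist $c,C>0$ such that the following holds for all $\cS$, $k\geq d+1$, $\alpha\in(0,1]$, and $\eps\in(0,1)$. Let $K_1,\dots,K_k$ be independent random convex sets in $\R^d$, each taking finitely many values, such that $(K_1,\dots,K_k)$ is large with probability at least $\alpha$. Then there exist $i\in[k]$, $S\in\cS$, and a translate $W$ of $(1-\eps)S$ with
$$\Prob(W\subset K_i)\geq c\,(\alpha/M)^{1/(k-d)},\qquad\text{where } M=\exp(C\eps^{-(d-1)/2}).$$
If all shapes are polytopes with at most $s$ vertices, then one can take $M=(C/\eps)^{ds}$.
\end{theorem}

\begin{theorem}\label{thm:generalpq}
Let $p\geq q\geq d+1$ and $\eps\in(0,1)$. Let $\cF$ be a finite family of convex sets in $\R^d$, each containing a translate of a shape, such that any $p$ members include a large $q$-tuple. Then $\cF$ is the union of $O_{d,\eps}\big(p^{(d+1)(q-1)/(q-d)}\big)$ subfamilies that are $(1-\eps)$-large.
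\end{theorem}

For example, let the shapes be the segments of length $1-\eps/2$. We get that if an $\alpha$-fraction of the $(d+1)$-tuples have an intersection of diameter at least $1$, then an $\Omega_d(\eps^{2d}\alpha)$-fraction of the sets have an intersection of diameter at least $1-\eps$. This strengthens the fractional diameter theorems of Sober\'on \cite{Sob}, who uses $(2d)$-tuples, and of \cite{FJT}, where the diameter is a small constant. Width, inradius, and surface area can be treated in the same way. For boxes, fractional Helly theorems for general monotone properties were proved by Frankl and Jung \cite{FJ}.

Recently, Ivanov \cite{Ivanov} proved a colorful Quantitative Volume theorem with $2d$ colors, in which an entire color class intersects in volume $d^{-O(d^2)}$. By Theorem \ref{thm:general}, $d+1$ colors are enough for a positive fraction of a color class to intersect in volume $1-\eps$.

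\section{Preliminaries}

A \emph{convex body} is a compact convex set with an interior point. A set $D$ is \emph{symmetric} if $D=-D$, sums of sets are Minkowski sums, and $U$ is the unit ball of $\R^d$. We use the standard fact that $U$ has an $r$-net of size at most $(1+2/r)^d$, and the following two classical results. We do not use any earlier Helly-type theorem.

\begin{lemma}[John \cite{John}]\label{lem:john}
For every convex body $L\subset\R^d$, there is a point $g$ and a symmetric ellipsoid $E$ with $E\subset L-g\subset dE$. If $L$ is symmetric, then one can take $g=0$.
\end{lemma}

As $g-L\subset dE\subset d(L-g)$, it follows that
\begin{equation}\label{eq:diff}
L\supset g+\tfrac1{d+1}(L-L).
\end{equation}

\begin{lemma}[Bronshtein \cite{Bron}]\label{lem:entropy}
There exists $C_0=C_0(d)$ such that for every $\delta\in(0,1)$, the nonempty compact convex subsets of $U$ can be partitioned into at most $\exp(C_0\delta^{-(d-1)/2})$ classes so that $T'\subset T+\delta U$ whenever $T$ and $T'$ are in the same class.
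\end{lemma}

\begin{definition}
Let $E$ be an ellipsoid. A convex set $K$ is \emph{$\rho$-fat in $E$} if $K\cap E$ contains a translate of $\rho E$.
\end{definition}

Sets that are fat in the same ellipsoid can be pierced by a bounded number of large sets. The next lemma makes this precise. It is an effective variant of the compactness argument in \cite[Section 3]{FJT}.

\begin{lemma}\label{lem:lists}
Let $\rho,\eps\in(0,1)$, let $E$ be an ellipsoid, and let $\cT$ be a collection of nonempty compact convex subsets of $E$. Then there are at most $M=\exp(C_0(\rho\eps/2)^{-(d-1)/2})$ lists with the following properties.
\begin{itemize}
\item Each list has at most $(5/\rho)^d$ members, each a translate of $(1-\eps)T'$ for some $T'\in\cT$.
\item For every $T\in\cT$, there is a list such that every convex set which contains $T$ and is $\rho$-fat in $E$ contains a member of this list.
\end{itemize}
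If $\cT$ consists of polytopes with at most $s$ vertices, then one can take $M=(9/(\rho\eps))^{ds}$.
\end{lemma}

\begin{proof}
The statement is affine invariant, so let $E=U$. Partition $\cT$ into at most $M$ classes by Lemma \ref{lem:entropy} with $\delta=\rho\eps/2$. In the case of polytopes, we get such a partition by rounding the vertices to a $(\delta/2)$-net of $U$. Let $Z$ be a $(\rho/2)$-net of $U$ of size at most $(5/\rho)^d$. From each class, pick a member $T'$, and form the list $\{(1-\eps)T'+\eps z: z\in Z\}$.

Let $T$ be in the class of $T'$, and let $K\supset T$ be convex and $\rho$-fat in $U$. Then $z+\frac\rho2U\subset K$ for some $z\in Z$, and
$$(1-\eps)T'+\eps z\subset (1-\eps)T+\eps\left(z+\tfrac\rho2U\right)\subset K.$$
This proves the second property.
\end{proof}

Finally, the following routine lemma lets us work with convex bodies only.

\begin{lemma}\label{lem:bodies}
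Let $\cF$ be a finite family of convex sets, and let $t>0$. There exist a finite $\cS_0\subset\cS$, a number $\eta>0$, and for each $K\in\cF$ a set $K'$, either a convex body or empty, such that for every nonempty $\cG\subset\cF$,
\begin{itemize}
\item[(i)] if $\cG$ is large, then $\bigcap_{K\in\cG}K'$ contains a translate of $S+\eta U$ for some $S\in\cS_0$;
\item[(ii)] if $\bigcap_{K\in\cG}K'$ contains a translate of $tS$ for some $S\in\cS_0$, then $\cG$ is $t$-large.
\end{itemize}
\end{lemma}

\begin{proof}
For each large $\cG$, fix a translate $T_\cG$ of a shape in the intersection of $\cG$, and let $\cS_0$ be the set of shapes used. Let $K^0\subset K$ be the convex hull of the sets $T_\cG$ with $K\in\cG$, which is compact, and let $K'=K^0+\eta U$. Then (i) holds. If $\bigcap_{K\in\cG}K^0$ contains no translate of $tS$, then by compactness, neither does $\bigcap_{K\in\cG}K'$ for small $\eta$. There are finitely many pairs $(\cG,S)$, so (ii) holds if $\eta$ is small enough.
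\end{proof}

\section{An ellipsoid determined by \texorpdfstring{$d$}{d} sets}

The standard proof of the Fractional Helly theorem rests on the fact that the lexicographically smallest point of an intersection of compact convex sets is determined by $d$ of the sets. The analogous argument for volume in \cite{FJT} looks for a large body inside the intersection, and needs $2d-1$ sets to determine it. Our idea is to look instead for an ellipsoid \emph{around} the intersection, in which each set separately is fat. This ellipsoid may be much larger than the intersection, but $d$ sets suffice to determine it.

\begin{theorem}\label{thm:ellipsoid}
There exists $\rho=\rho(d)=2^{-O(d^2)}$ with the following property. To every sequence $\sigma$ of $d$ convex bodies in $\R^d$ with a common interior point, one can assign an ellipsoid $E(\sigma)$ containing their intersection, so that the following holds. If $k\geq d+1$ and any $d+1$ of the convex bodies $K_1,\dots,K_k$ have a common interior point, then there are distinct indices $i_1,\dots,i_d$ such that each of $K_1,\dots,K_k$ is $\rho$-fat in $E(K_{i_1},\dots,K_{i_d})$.
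\end{theorem}

The proof takes place in $\R^{d+1}=\R^d\times\R$, where the position and the form of an ellipsoid can be encoded by a single symmetric body. Let $\Sigma=\R^d\times[-1,1]$. For a convex body $K\subset\R^d$ and a symmetric convex body $D\subset\R^{d+1}$, define
$$\widetilde K=\conv\{\pm(x,1):x\in K\},\qquad D[K]=\conv\big(D\cap\{t(x,1):x\in K,\ t\in\R\}\big).$$
Then $\widetilde K$ is a symmetric convex body, and $D[K]$ is symmetric, compact, and convex. The following properties are immediate.
\begin{itemize}
\item $D[K]$ is monotone in $D$, and $(tD)[K]=tD[K]$ for $t>0$.
\item If $D\subset\Sigma$, then $D[K]\subset\widetilde K$.
\item If $T\subset K$ is a convex body, then $\widetilde T[K]=\widetilde T$.
\end{itemize}
The relation $D\subset\lambda D[K]$ is our substitute for fatness, as the next lemma shows.

\begin{lemma}\label{lem:descent}
Let $D\subset\Sigma$ be a symmetric convex body for which $F=\{x:(x,1)\in D\}$ is nonempty. Then there is an ellipsoid $E\supset F$ such that the following holds for every $\lambda\geq1$. If a convex body $K$ meets $F$ and $D\subset\lambda D[K]$, then $K$ is $\frac1{4d(d+1)\lambda}$-fat in $E$.
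\end{lemma}

\begin{proof}
Let $B=\{x:(x,0)\in D\}$, a symmetric convex body in $\R^d$. For $y\in F$, consider the linear map $\phi_y(x,t)=x-ty$. If $(x,t)\in D$, then $|t|\leq1$, so $(x-ty,0)=(x,t)-t(y,1)\in2D$. Hence,
$$B\subset\phi_y(D)\subset 2B.$$
Fix $y_0\in F$, then in particular $F\subset y_0+2B$. Take a symmetric ellipsoid $E_0$ with $E_0\subset B\subset dE_0$, and set $E=y_0+4dE_0$. Then $F+2B\subset y_0+4B\subset E$.

Given $K$, choose $y\in K\cap F$, and let $L=(K-y)\cap 2B$. We have $0\in L$ and $y+L\subset K\cap E$. If $t(x,1)\in D$ with $x\in K$ and $t\in[0,1]$, then its image $t(x-y)$ under $\phi_y$ lies in $2B$, and by convexity also in $K-y$. Therefore, $\phi_y(D[K])\subset\conv(L\cup -L)\subset L-L$, and
$$E_0\subset\phi_y(D)\subset\lambda\,\phi_y(D[K])\subset\lambda(L-L).$$
Thus $L$ is a convex body, and by \eqref{eq:diff}, it contains a translate of $\frac1{(d+1)\lambda}E_0$. This is a translate of $\frac1{4d(d+1)\lambda}E$.
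\end{proof}

Next, we need a Radon-type statement for symmetric bodies. It is modeled on Cramer's rule in max-plus algebra, where one coordinate is attached to each dimension and sums are replaced by maxima. See \cite{GM} for Radon and Helly theorems in that setting.

\begin{lemma}\label{lem:cramer}
For any symmetric convex bodies $D_0,\dots,D_m$ in $\R^m$, there exist $\mu_0,\dots,\mu_m>0$ such that $\mu_jD_j\subset\sum_{i\neq j}\mu_iD_i$ for every $j$.
\end{lemma}

\begin{proof}
For vectors $v_0,\dots,v_m\in\R^m$, let $\Delta_i$ be the determinant of the vectors other than $v_i$. Then $\sum_i(-1)^i\Delta_iv_i=0$. Let $\mu_i>0$ be the maximum of $|\Delta_i|$ over $(v_0,\dots,v_m)\in D_0\times\dots\times D_m$. Given $j$ and any $v_j\in D_j$, we can choose $v_i\in D_i$ for $i\neq j$ so that $|\Delta_j|=\mu_j$, as $\Delta_j$ does not depend on $v_j$. Then $\mu_jv_j=\sum_{i\neq j}\pm\Delta_iv_i\in\sum_{i\neq j}\mu_iD_i$.
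\end{proof}

We would like to consider the largest $D\subset\Sigma$ satisfying $D\subset\lambda D[K_j]$ for all $j$, and to deduce from Lemma \ref{lem:cramer} that one out of $d+1$ such conditions is redundant. Done directly, this loses a constant factor in $\lambda$, which we cannot afford, as we have no control over how the largest $D$ changes with $\lambda$. To avoid the loss, we order the sets and let $\lambda$ grow with the position. When a set is deleted, the later ones move forward, and their conditions become stricter.

\begin{definition}
Let $\lambda_0=1$, and $\lambda_j=3^{j+1}\lambda_{j-1}$ for $j\geq1$. Let $\sigma=(K_1,\dots,K_m)$ be a nonempty sequence of convex bodies in $\R^d$ with a common interior point. A symmetric convex body $D\subset\Sigma$ is \emph{$\sigma$-admissible} if $D\subset\lambda_jD[K_j]$ for every $j\in[m]$.
\end{definition}

If $T=K_1\cap\dots\cap K_m$, then $\widetilde T$ is $\sigma$-admissible, and every $\sigma$-admissible body lies in $\lambda_1\widetilde K_1$. Hence, the closed convex hull of all $\sigma$-admissible bodies is a symmetric convex body $D(\sigma)$ with $\widetilde T\subset D(\sigma)\subset\Sigma$. For each $j$, the closed convex set $\lambda_jD(\sigma)[K_j]$ contains all $\sigma$-admissible bodies, so it contains $D(\sigma)$. Therefore, \emph{$D(\sigma)$ is the largest $\sigma$-admissible body}.

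\begin{lemma}[Exchange lemma]\label{lem:exchange}
Let $\tau=(K_1,\dots,K_{d+1})$ be a sequence of convex bodies with a common interior point, and let $\tau_i$ be obtained from $\tau$ by deleting its $i$-th term. Then $D(\tau_i)\subset D(\tau)$ for some $i\in[d+1]$.
\end{lemma}

\begin{proof}
Let $T=K_1\cap\dots\cap K_{d+1}$. Apply Lemma \ref{lem:cramer} in $\R^{d+1}$ to $D_0=\widetilde T$ and $D_i=D(\tau_i)$, $i\in[d+1]$. After multiplying the $\mu_i$ by a common factor, we may assume that $\max_{i\in[d+1]}3^i\mu_i=1$. Setting $A_i=3^i\mu_iD_i$ for $i=0,\dots,d+1$, we have
\begin{equation}\label{eq:radon}
A_j\subset\sum_{i\neq j}3^{j-i}A_i\qquad\text{for } j=0,\dots,d+1.
\end{equation}
Let $D=\conv(A_0\cup\dots\cup A_{d+1})$. By our normalization, $D\supset A_i=D(\tau_i)$ for some $i\in[d+1]$. Thus, it is enough to show that $D$ is $\tau$-admissible.

For $i\geq1$, we have $A_i\subset D_i\subset\Sigma$, and then $A_0\subset\sum_{i\geq1}3^{-i}A_i\subset\Sigma$ by \eqref{eq:radon}. Hence, $D\subset\Sigma$. Now fix $j\in[d+1]$, and write $P=D[K_j]$. Note that $A_i[K_j]\subset P$ for every $i$. We show that $A_i\subset\lambda_jP$ for every $i$.

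\begin{description}
\item[Case 1.] $i>j$.

Then $K_j$ is the $j$-th term of $\tau_i$, so $A_i\subset\lambda_jA_i[K_j]\subset\lambda_jP$.

\item[Case 2.] $i<j$.

Here, we have the stronger inclusion $A_i\subset\lambda_{j-1}P$. Indeed, if $i\geq1$, then $K_j$ is the $(j-1)$-th term of $\tau_i$, while $A_0=A_0[K_j]\subset P$.

\item[Case 3.] $i=j$.

By \eqref{eq:radon} and the previous two cases, $A_j\subset\theta P$, where
$$\theta=\lambda_{j-1}\sum_{i<j}3^{j-i}+\lambda_j\sum_{i>j}3^{j-i}\leq\frac{3^{j+1}\lambda_{j-1}}2+\frac{\lambda_j}2=\lambda_j.$$
\end{description}
Therefore, $D\subset\lambda_jD[K_j]$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ellipsoid}]
Let $\rho=1/(4d(d+1)\lambda_{d+1})$, where $\lambda_{d+1}=3^{(d+1)(d+4)/2}$. For a sequence $\sigma$ of $d$ convex bodies with a common interior point, the set $F(\sigma)=\{x:(x,1)\in D(\sigma)\}$ contains their intersection. Let $E(\sigma)\supset F(\sigma)$ be the ellipsoid given by Lemma \ref{lem:descent} for $D(\sigma)$.

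Given $K_1,\dots,K_k$, consider all sequences $\sigma=(K_{i_1},\dots,K_{i_d})$ with distinct indices, and choose one for which $D(\sigma)$ is minimal with respect to inclusion. We claim that $D(\sigma)\subset\lambda_{d+1}D(\sigma)[K_j]$ for every $j\in[k]$. This is clear if $j\in\{i_1,\dots,i_d\}$. Otherwise, let $\tau=(K_{i_1},\dots,K_{i_d},K_j)$. Every $\tau$-admissible body is $\sigma$-admissible, so by Lemma \ref{lem:exchange}, there is an $i$ with
$$D(\tau_i)\subset D(\tau)\subset D(\sigma).$$
By minimality, the three bodies are equal. Hence, $D(\sigma)$ is $\tau$-admissible, which proves the claim. Every $K_j$ meets $K_{i_1}\cap\dots\cap K_{i_d}\subset F(\sigma)$, so it is $\rho$-fat in $E(\sigma)$ by Lemma \ref{lem:descent}.
\end{proof}

\section{QFH for \texorpdfstring{$k$}{k}-tuples}

With Theorem \ref{thm:ellipsoid} in hand, our main results follow from a union bound.

\begin{proof}[Proof of Theorem \ref{thm:general}]
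Let $\beta$ be the maximum of $\Prob(W\subset K_i)$ over all $i\in[k]$ and all translates $W$ of the sets $(1-\eps)S$, $S\in\cS$. Apply Lemma \ref{lem:bodies} with $t=1-\eps$ to the family of all values of $K_1,\dots,K_k$. By (ii),
\begin{equation}\label{eq:beta}
\Prob(W\subset K_i')\leq\beta\quad\text{for every } i\in[k] \text{ and every translate } W \text{ of } (1-\eps)S,\ S\in\cS_0.
\end{equation}

Let $\rho$ be given by Theorem \ref{thm:ellipsoid}. For a sequence $I=(i_1,\dots,i_d)$ of distinct elements of $[k]$, let $\mathcal A_I$ be the event that $K_1',\dots,K_k'$ have a common interior point, contain a common translate $T$ of a member of $\cS_0$, and are all $\rho$-fat in $E=E(K'_{i_1},\dots,K'_{i_d})$. By (i) and Theorem \ref{thm:ellipsoid}, if $(K_1,\dots,K_k)$ is large, then one of these at most $k^d$ events occurs.

Fix $I$, and condition on values of $K_{i_1},\dots,K_{i_d}$ for which $\mathcal A_I$ is possible. This determines $E$. Apply Lemma \ref{lem:lists} to the collection $\cT$ of those translates of members of $\cS_0$ that lie in $E$. We get at most $M$ lists of size at most $N=(5/\rho)^d$, where $M$ has the form stated in the theorem, as $\rho$ depends only on $d$. If $\mathcal A_I$ occurs, then $T\subset K'_{i_1}\cap\dots\cap K'_{i_d}\subset E$, so $T\in\cT$. Hence, there is a single list such that each of the remaining $k-d$ sets $K_j'$ contains one of its members. By \eqref{eq:beta} and independence, the conditional probability of this is at most $M(N\beta)^{k-d}$. Therefore,
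$$\alpha\leq k^dM(N\beta)^{k-d}.$$
Using that $k\leq(d+1)^{k-d}$, we conclude that $\beta\geq c\,(\alpha/M)^{1/(k-d)}$ with $c=1/((d+1)^dN)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let the shapes be the convex bodies of volume at least $1-\eps/2$. Every convex set of volume at least $1$ contains a shape. Let $K_1,\dots,K_k$ be independent, uniformly random members of the family. If we extend the set of chosen members to a $k$-element subfamily uniformly at random, then the result is uniform among all $k$-element subfamilies. Hence, $(K_1,\dots,K_k)$ is large with probability at least $\alpha$. Now apply Theorem \ref{thm:general} with $\eps/(2d)$ in place of $\eps$, and note that $(1-\frac\eps{2d})^d(1-\frac\eps2)\geq1-\eps$.
\end{proof}

The proof gives $c=2^{-O(d^3)}$. Also, a convex set of volume $1$ contains a simplex of volume $d^{-O(d)}$. Taking such simplices as shapes and $\eps=1/2$, we get a QFH for $(d+1)$-tuples with $v=d^{-O(d)}$ and $\beta=2^{-O(d^4)}\alpha$.

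\section{Constructions}

In this section, we prove Theorem \ref{thm:upper}. The first construction is the usual extremal example for the Fractional Helly theorem. The second one removes caps from a ball, as in Dudley's lower bound \cite{Dudley} for the entropy of convex sets.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
For the first bound, we may assume that $\alpha<1$. Let $\alpha^{1/(k-d)}<\gamma<1$, and let $n$ be large. Take $\lfloor\gamma n\rfloor$ copies of $\R^d$, and $n-\lfloor\gamma n\rfloor$ slabs around hyperplanes in general position, so thin that no $d+1$ of them intersect. Rescale so that any $d$ slabs intersect in volume at least $1$. The fraction of $k$-tuples with at most $d$ slabs is at least $\gamma^{k-d}-o(1)\geq\alpha$, and these intersect in volume at least $1$. No point is in more than $\gamma n+d$ sets, so letting $n\to\infty$ gives $\beta^*\leq\gamma$. The first bound follows.

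We turn to the second bound. For every $m\geq2$, the unit sphere contains $m$ points at pairwise angular distance more than $2\theta$, where $\theta=\Omega_d(m^{-1/(d-1)})$. The caps of $U$ of angular radius $\theta$ around them are disjoint, and each has volume $\Omega_d(\theta^{d+1})$. Hence, every ball has $m$ disjoint congruent caps that make up at least an $am^{-2/(d-1)}$-fraction of its volume, where $a=a(d)>0$. Let
$$t=\left\lfloor\frac1{4k}\left(\frac a{4\eps}\right)^{(d-1)/2}\right\rfloor.$$
As $k\leq(d+1)(k-d)$, it is enough to show that $\beta^*\leq2^{-t}$, and we may assume that $t\geq1$.

Set $m=4kt$, so that $am^{-2/(d-1)}\geq4\eps$. Choose the radius of the ball so that after removing $m/4$ of the $m$ caps, the remaining volume is exactly $1$. Then the total volume of $m/4$ caps is at least $\eps$. Let $\cF$ consist of the $n=\binom mt\geq k$ convex sets obtained by removing $t$ of the caps from the ball. Any $k$ members of $\cF$ miss at most $kt=m/4$ caps altogether, so they intersect in volume at least $1$. On the other hand, the members of a subfamily that intersects in volume at least $1-\eps$ miss at most $m/2$ caps altogether. The size of such a subfamily is at most $\binom{m/2}t\leq2^{-t}n$.
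\end{proof}

We remark that Kalai's exact formula does not extend to the quantitative setting, however small a volume $v>0$ we ask for. Indeed, take $n/(2d)$ copies of each of the $2d$ halfspaces defining a cube of volume less than $v$. All $(d+1)$-tuples intersect in infinite volume, but no more than $(1-\frac1{2d})n$ members intersect in volume at least $v$.

\section{Quantitative \texorpdfstring{$(p,q)$}{(p,q)}-theorems}

We follow the scheme of Alon and Kleitman \cite{AK}, and count $q$-tuples rather than $(d+1)$-tuples, in the spirit of Keller, Smorodinsky, and Tardos \cite{KST}. The missing ingredient is a selection lemma for $(d+1)$-tuples with almost no loss in size. For volume, Dillon \cite{Dillon} proved one that loses a factor of $4^{d^2(1+o(1))}$. The normalization in our proof is a variant of Forster's \cite{Forster}, and a similar one is used in \cite{Ivanov}.

\begin{lemma}[Selection lemma]\label{lem:selection}
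For every $\eps\in(0,1)$, there exists $b=b(d,\eps)>0$ with the following property. Let $W$ be a random convex body in $\R^d$ taking finitely many values, and let $W_1,\dots,W_{d+1}$ be independent copies of $W$. Then there is a value $T$ of $W$ and a translate $X$ of $(1-\eps)T$ such that
$$\Prob\big(X\subset\conv(W_1\cup\dots\cup W_{d+1})\big)\geq b.$$
\end{lemma}

\begin{proof}
Given a Euclidean norm $\|v\|=|Av|$ on $\R^{d+1}$, let $r(W)=\max_{v\in\widetilde W}\|v\|$. Among the norms with $|\det A|=1$, choose one that minimizes $\mathbb E\log r(W)$. The minimum exists: all values of $\widetilde W$ contain a fixed neighborhood of the origin, so $r(W)\to\infty$ as $A\to\infty$. Multiply this norm by a constant so that the last coordinate, as a linear functional, has norm $1$. It remains a minimizer among the Euclidean norms whose unit ball has the same volume. Let $V\subset\Sigma$ be its unit ball, and let $\kappa=2^{-(d+1)}$.

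\begin{claim}\label{claim:spread}
For every linear functional $f$ of norm $1$, with probability at least $\frac1{2d+1}$ there exists $x\in W$ such that $|f(x,1)|\geq\kappa\, r(W)$.
\end{claim}

\begin{proof}
Let $\gamma$ be the probability of this event. Consider the norm $\|v\|'=\frac12\big(\|v\|^2+(\kappa^{-2}-1)f(v)^2\big)^{1/2}$, whose unit ball has the same volume as $V$. The corresponding radius always satisfies $r'(W)\leq2^dr(W)$, and it satisfies $r'(W)\leq2^{-1/2}r(W)$ if the event fails. By minimality, $\gamma d-(1-\gamma)/2\geq0$.
\end{proof}

Let $D=\Sigma\cap\kappa^{-1}V$ and $F=\{x:(x,1)\in D\}$, and note that $V\subset D$. Applying the claim to the last coordinate, we get that with probability at least $\frac1{2d+1}$, we have $r(W_1)\leq\kappa^{-1}$, that is, $W_1\subset F$. In particular, $F$ is nonempty. Let $E\supset F$ be the ellipsoid given by Lemma \ref{lem:descent}.

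Expose $W_1,\dots,W_{d+1}$ one by one. If $W_1\subset F$, then let $v_1=(x,1)/\|(x,1)\|$ for some $x\in W_1$. Having found $v_1,\dots,v_{j-1}$ for some $j\leq d+1$, apply the claim to a functional vanishing on them. With probability at least $\frac1{2d+1}$, we find $x\in W_j$ such that $v_j=(x,1)/r(W_j)\in V$ is at distance at least $\kappa$ from the span of $v_1,\dots,v_{j-1}$.

All steps succeed with probability at least $(2d+1)^{-(d+1)}$. Suppose that they do, and let $K=\conv(W_1\cup\dots\cup W_{d+1})$. In an orthonormal basis, $|\det(v_1,\dots,v_{d+1})|\geq\kappa^d$. By Cramer's rule and Hadamard's inequality, every point of $V$ is a linear combination of $v_1,\dots,v_{d+1}$ with coefficients of absolute value at most $\kappa^{-d}$. As $\pm v_j\in D[K]$, we get
$$D\subset\kappa^{-1}V\subset(d+1)\kappa^{-(d+1)}D[K].$$
Moreover, $W_1\subset K\cap F$. Hence, $K$ is $\rho'$-fat in $E$ for some $\rho'=\rho'(d)>0$.

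Apply Lemma \ref{lem:lists} to the collection of those values of $W$ that lie in $E$. The lists have $O_{d,\eps}(1)$ members in total, and $K$ contains one of them whenever all steps succeed. Let $X$ be the member that is most likely to be contained in $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generalpq}]
Apply Lemma \ref{lem:bodies} with $t=1-\eps$. It is enough to prove the theorem for the sets $K'$ and the shapes $S+\eta U$, $S\in\cS_0$. Thus, we may assume that all shapes are convex bodies.

Let $m=p(q-1)$. A sequence of $m$ members of $\cF$ has either $q$ equal or $p$ distinct terms, so it has a large subsequence of length $q$. Therefore, a sequence of $2m$ members has more than $m$ large subsequences of length $q$, as otherwise we could destroy all of them by deleting $m$ terms. It follows that for any probability measure $\mu$ on $\cF$, a tuple of $q$ independent samples is large with probability at least
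$$\frac m{\binom{2m}q}\geq\frac{(q-1)!}{(2m)^{q-1}}\geq(2ep)^{-(q-1)}.$$
By Theorem \ref{thm:general}, and as $\frac{q-1}{q-d}\leq d$, some $(1-\frac\eps2)$-large subfamily has $\mu$-measure at least $\beta$, where $\beta=\Omega_{d,\eps}(p^{-(q-1)/(q-d)})$ does not depend on $\mu$. By the minimax theorem, there is then a random $(1-\frac\eps2)$-large subfamily that includes any given member of $\cF$ with probability at least $\beta$. Choosing a translate of some $(1-\frac\eps2)S$ in the intersection of each such subfamily, we get a random convex body $W$ with finitely many values such that
$$\Prob(W\subset K)\geq\beta\qquad\text{for every }K\in\cF.$$

We finish with the greedy construction of weak nets from \cite{ABFK}. Let $H$ be the convex hull of $d+1$ independent copies of $W$, and start with $\mathcal X=\emptyset$. Suppose that some $K\in\cF$ contains no member of $\mathcal X$. Apply Lemma \ref{lem:selection} with $\eps/2$ to $W$ conditioned on $W\subset K$. We get a translate $X$ of some $(1-\frac\eps2)^2S$ with
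$$\Prob(X\subset H\subset K)\geq b\beta^{d+1},$$
and we add $X$ to $\mathcal X$. If $H\subset K$, then $H$ contains no earlier member of $\mathcal X$. Hence, each step increases the probability that $H$ contains a member of $\mathcal X$ by at least $b\beta^{d+1}$, and the process stops after at most $1/(b\beta^{d+1})$ steps. At that point, the subfamilies $\{K\in\cF:X\subset K\}$ for $X\in\mathcal X$ cover $\cF$, and they are $(1-\eps)$-large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pq}]
Apply Theorem \ref{thm:generalpq} with $\eps/(2d)$ in place of $\eps$, taking the convex bodies of volume at least $1-\eps/2$ as shapes.
\end{proof}

\end{document}
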